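\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Sign patterns on two-sided and complex domains]{Sign patterns of
entrywise positivity preservers on two-sided and complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare and Tao determined the sign patterns of the power series that
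preserve positivity entrywise on $N\times N$ matrices with entries in
$(0,\rho)$. They left the question open for $(-\rho,\rho)$ and for the
complex disk. We give a necessary and sufficient condition, in terms of
linear recurrences, for both domains and for the whole real line. We make
it explicit when a negative coefficient is preceded by exactly $N$
positive ones, and for all patterns on $(-\rho,\rho)$ when $N=3$. In
particular, $N$ positive terms can be followed by arbitrary signs on
$(-\rho,\rho)$ if and only if their exponents alternate in parity.

For such exponents we find the exact threshold for one negative
coefficient on rank-one matrices. It is valid in all ranks if $N\leq3$,
or if the negative term has at least twice the degree of the others.
Finally, we show that the reduction to rank one, proved on $(0,\rho)$ by
Bouthat and Guillot, holds on $(-\rho,\rho)$ if and only if $N\leq 3$.
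\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Notation and prior results}

For $I\subset\C$, write $\bp_N(I)$ for the set of positive semidefinite
$N\times N$ matrices with entries in $I$, and $\bp_N^1(I)$ for those of
rank at most one. A function $f$ \emph{preserves} a set of matrices if
$f[A]:=(f(a_{ij}))$ is positive semidefinite for every $A$ in the set.
Throughout, $\F$ is $\R$ or $\C$, and
\[
I_\rho:=\{z\in\F:|z|<\rho\}.
\]
Unless we say otherwise, $0<\rho<\infty$. Exponents are non-negative
integers, and power series have real coefficients and converge on the
domain in question.

By Schoenberg's theorem \cite{Sch}, a power series that preserves
$\bp_N(I_\rho)$ for every $N$ has no negative coefficient. Khare and Tao
\cite[Question 1.3]{KT} asked what happens for a single $N$.

\begin{question}\label{Q}
For fixed $N$ and $I$, which sequences of signs occur as the signs of the
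coefficients of a power series that preserves $\bp_N(I)$?
\end{question}

The basic case is that of $N+1$ terms. Fix exponents
$n_0<\dots<n_{N-1}<M$, and consider
\begin{equation}\label{Ef}
f(z)=\sum_{j=0}^{N-1}c_{n_j}z^{n_j}+c'z^M,\qquad c_{n_j}>0 .
\end{equation}
Put $\bn=(n_0,\dots,n_{N-1})$, and form $\bn_j$ from $\bn$ by deleting
$n_j$ and appending $M$. We write $V$ for the Vandermonde determinant,
$\bu^{\circ\bn}$ for the matrix $(u_i^{n_j})$, and
$s_\bn(\bu)=\det\bu^{\circ\bn}/V(\bu)$ for the Schur polynomial. Set
\[
\cC_0:=\sum_{j=0}^{N-1}\frac{V(\bn_j)^2}{V(\bn)^2}
\frac{\rho^{M-n_j}}{c_{n_j}} .
\]

\begin{theorem}[Prior results]\label{Told}\hfill
\begin{enumerate}
\item[(i)] \cite[Lemma 1.4(ii), Theorem 1.5]{KT} A sign pattern occurs
for $\bp_N((0,\rho))$, or for $\bp_N^1((0,\rho))$, if and only if every
negative sign is preceded by at least $N$ positive signs.
\item[(ii)] \cite[Theorems 1.11, 1.12]{KT} The polynomial \eqref{Ef}
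preserves $\bp_N^1((0,\rho))$ if and only if it preserves
$\bp_N([0,\rho])$, if and only if $c'\geq-\cC_0^{-1}$.
\item[(iii)] \cite[Theorem 1.1]{BGKP} If $\bn=(0,\dots,N-1)$ and
$c'\geq-\cC_0^{-1}$, then \eqref{Ef} preserves $\bp_N(I_\rho)$ for
$\F=\C$.
\end{enumerate}
\end{theorem}

The theory for positive entries has since been completed. Belton,
Guillot, Khare and Putinar \cite{BGKP2} obtained strict forms of (ii) and
(iii). Bouthat and Guillot \cite{BG} then characterized all preservers of
$\bp_N((0,\rho))$. Their key result is that a smooth $f$ with
$f,f',\dots,f^{(N-1)}\geq0$ preserves $\bp_N((0,\rho))$ as soon as it
preserves $\bp_N^1((0,\rho))$.

Much less is known once negative or complex entries are allowed. On
$(-\rho,\rho)$, Khare and Tao \cite[Section 6]{KT} obtained examples by
substituting $x^2$ for $x$, and showed that $c'$ can be negative for
every $M$ when $\bn$ is a translate of $(0,1,\dots,N-2,N-1+2r)$. On the
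disk they showed that $c'$ can be negative for every $M$ only if the
$n_j$ are consecutive \cite[Proposition 7.1]{KT}. They left
Question~\ref{Q} open on both domains.

\subsection{New results 1: Sign patterns}

Put $n_N=M$, and call $d_j=n_j-n_{j-1}$, $1\leq j\leq N$, the
\emph{gaps}. We say that $\bn$ is \emph{free} if $d_1,\dots,d_{N-1}$ are
all odd (for $\F=\R$), or all equal to $1$ (for $\F=\C$). Our first
result identifies the tuples for which the main theorem of \cite{KT}
remains true on the larger domains. Its real case is new.

\begin{theorem}\label{Tfree}
Fix $\bn$ and $c_{n_0},\dots,c_{n_{N-1}}>0$. Then $\bn$ is free if and
only if, for every choice of $\epsilon_M\in\{-1,0,1\}$ for $M>n_{N-1}$,
some power series
\[
\sum_{j=0}^{N-1}c_{n_j}z^{n_j}+\sum_{M>n_{N-1}}c_Mz^M,\qquad
\operatorname{sgn}c_M=\epsilon_M,
\]
preserves $\bp_N(I_\rho)$.
\end{theorem}

We can in fact decide each $M$ separately. Call $(\bn,M)$
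\emph{admissible} if
\begin{itemize}
\item for $\F=\R$: either $\bn$ is free, or $d_1,\dots,d_N$ are all even;
\item for $\F=\C$: $d_1=\dots=d_{N-1}=d$ for some divisor $d$ of $d_N$.
\end{itemize}

\begin{theorem}\label{Tadm}
Fix $\bn$, $M$ and $c_{n_j}>0$. The following are equivalent.
\begin{enumerate}
\item The pair $(\bn,M)$ is admissible.
\item The polynomial \eqref{Ef} preserves $\bp_N(I_\rho)$ for some $c'<0$.
\item Some power series preserving $\bp_N^1(I_\rho)$ has a negative
coefficient in degree $M$, and its positive coefficients of lower degree
are exactly those of degrees $n_0,\dots,n_{N-1}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{Tfree} follows as in \cite{KT}. If $\bn$ is free, then every
$(\bn,M)$ is admissible. We average the polynomials \eqref{Ef} over $M$
with weights $2^{n_{N-1}-M}$, taking each $c'$ of sign $\epsilon_M$ and
sufficiently small. If $\bn$ is not free, then $(\bn,n_{N-1}+1)$ is not
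admissible.

We turn to arbitrary sign patterns. A sequence $(a_n)_{n\geq0}$ in a
commutative ring is \emph{$N$-recurrent}, with \emph{roots}
$u_1,\dots,u_N$ in that ring, if it is annihilated by $\prod_i(T-u_i)$,
where $(Ta)_n=a_{n+1}$. A finite set $S$ \emph{controls} an exponent
$M\notin S$ if there is a constant $C$ such that
\begin{equation}\label{Econtrol}
|a_M|\leq C\max_{n\in S}|a_n|
\end{equation}
for all $N$-recurrent sequences in $\F$ with roots of modulus at most
$1$. For consecutive exponents, such inequalities are familiar from
Tur\'an's power sum method \cite{Tu}. Let $\F\{t\}$ be the ring of
convergent power series over $\F$.

\begin{theorem}\label{Tgen}
Let $\epsilon_n\in\{-1,0,1\}$ for $n\geq0$, and put
$P=\{n:\epsilon_n=1\}$. The following are equivalent.
\begin{enumerate}
\item Some power series with signs $(\epsilon_n)$ preserves
$\bp_N(I_\rho)$.
\item Some power series with signs $(\epsilon_n)$ preserves
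$\bp_N^1(I_\rho)$.
\item If $\epsilon_M=-1$ and $(a_n)$ is $N$-recurrent in $\F\{t\}$, then
$a_M$ lies in the ideal generated by $\{a_n:n\in P\}$.
\item If $\epsilon_M=-1$, then a finite subset of $P$ controls $M$.
\end{enumerate}
\end{theorem}

For a finite pattern, (4) is decidable by Tarski's theorem. Unlike on
$(0,\rho)$, the answer on the disk can depend on the signs in degrees
higher than $M$; see Example~\ref{Xlater}. For $3\times3$ real matrices
it depends only on parities.

\begin{theorem}\label{Tthree}
Let $N=3$ and $\F=\R$. Given $M$, list the elements of $P$ below $M$ in
increasing order, writing $e$ for each $n$ with $M-n$ even and $o$ for
each $n$ with $M-n$ odd. The conditions of Theorem~\ref{Tgen} hold if and
only if, whenever $\epsilon_M=-1$, this word has one of
\[
eee,\quad eoe,\quad oeo,\quad eeoo,\quad ooee,\quad oooe
\]
as a (not necessarily contiguous) subsequence.
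\end{theorem}

The counterpart of \cite[Theorems 1.9, 1.10]{KT} for unbounded domains is
as follows.

\begin{theorem}\label{Tunb}
Let $\rho=\infty$, and if $\F=\C$ assume that $P$ is finite. Then (1),
(2) and (4) of Theorem~\ref{Tgen} are equivalent, provided that
\eqref{Econtrol} is required with no bound on the roots. They hold if,
whenever $\epsilon_M=-1$, the set $P$ contains a free $N$-tuple below $M$
and another above $M$.
\end{theorem}

\subsection{New results 2: Exact thresholds and rank-one tests}

Let $\be_q\in\R^N$ have $q$ coordinates equal to $-1$ and the rest equal
to $1$. When $\bn$ is free over $\R$ we will see that
$s_\bn(\be_q)\neq0$, and we put
\[
\cC_q:=\sum_{j=0}^{N-1}\frac{s_{\bn_j}(\be_q)^2}{s_\bn(\be_q)^2}
\frac{\rho^{M-n_j}}{c_{n_j}},\qquad
\cC^{\pm}:=\max_{0\leq q\leq N}\cC_q .
\]
For $q=0$ this agrees with the earlier definition, by Weyl's dimension
formula.

\begin{theorem}\label{Tsharp}
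Let $(\bn,M)$ be admissible, and let $f$ be as in \eqref{Ef}.
\begin{enumerate}
\item If $\F=\C$, or if all $N$ gaps are even, then $f$ preserves
$\bp_N(I_\rho)$ if and only if $c'\geq-1/\cC_0$.
\item If $\F=\R$ and $\bn$ is free, then $f$ preserves $\bp_N^1(I_\rho)$
if and only if $c'\geq-1/\cC^\pm$.
\item In (2) one may replace $\bp_N^1$ by $\bp_N$ if $N\leq3$, or if
$M\geq2n_{N-1}-n_0$. In the latter case $\cC^\pm=\cC_0$.
\end{enumerate}
\end{theorem}

Part (1) is a quick consequence of Theorem~\ref{Told}, included for
completeness. The maximum in (2) is needed: for $\bn=(0,3)$, $M=4$ and
$\rho=1$ we have $\cC_0=\frac1{9c_0}+\frac{16}{9c_3}$ and
$\cC_1=\frac1{c_0}$, and either can be the larger.

It is natural to expect that the reduction to rank one in \cite{BG}
extends to two-sided domains. Theorem~\ref{Tgen} confirms this for sign
patterns. For individual functions it is false.

\begin{theorem}\label{Trank}
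Let $\F=\R$. If $N\leq3$, then every power series that preserves
$\bp_N^1(I_\rho)$ preserves $\bp_N(I_\rho)$. For every $N\geq4$ there is
a polynomial $f$, with $f,f',\dots,f^{(N-1)}>0$ on $[0,\rho]$, that
preserves $\bp_N^1(I_\rho)$ but fails on a matrix of rank two in
$\bp_N(I_\rho)$.
\end{theorem}

We leave two points open. The first is the case $\F=\C$, $\rho=\infty$
with $P$ infinite. The second concerns the finitely many $M$, for each
free $\bn$, that Theorem~\ref{Tsharp}(3) omits. For these the threshold
in all ranks is finite by Theorem~\ref{Tadm}, but we have not shown that
it equals $\cC^\pm$.

The proofs in \cite{KT} rest on the positivity of the coefficients of
Schur polynomials, which gives no lower bounds once the variables can
cancel. We use other tools: curve selection for Theorem~\ref{Tgen}, an
extreme point argument for polynomials with $N$ zeros in $[-1,1]$ for
Theorem~\ref{Tsharp}, and a degeneration to determinants of size two and
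three for Theorem~\ref{Tadm}.

\section{Preliminaries on recurrent sequences}\label{Sprelim}

Each term of an $N$-recurrent sequence is a universal polynomial in the
roots and in $a_0,\dots,a_{N-1}$, linear in the latter. The generating
function of the sequence has denominator $\prod_i(1-u_iz)$. So if the
roots are complex numbers of modulus at most $\sigma$, where $\sigma>0$,
then
\begin{equation}\label{Egrowth}
|a_n|\leq C_{N,\sigma}(n+1)^N\sigma^n\max_{j<N}|a_j| .
\end{equation}
If the roots are distinct, then $a$ is a \emph{power sum}
$a_n=\sum_iv_iu_i^n$, and for $f=\sum c_nz^n$ we have
$\sum_{i,j}v_i\bar v_jf(u_i\bar u_j)=\sum_nc_n|a_n|^2$. Power sums with
distinct non-zero roots are dense among $N$-recurrent sequences. Hence
$f$ preserves $\bp_N^1(I_\rho)$ if and only if
\begin{equation}\label{Erank1}
\sum_nc_n|a_n|^2\geq0\quad\text{for all $N$-recurrent $a$ in $\F$ with
all }|u_i|<\sqrt\rho .
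\end{equation}

Replacing $a_n$ by $\lambda^na_n$ multiplies the roots by $\lambda$. Thus
if $S$ controls $M$ and the roots have modulus at most $\sigma$, then
\begin{equation}\label{Escale}
|a_M|\leq C\max_{n\in S}\sigma^{M-n}|a_n| .
\end{equation}
For sequences with \emph{positive} roots, Theorem~\ref{Told}(ii) gives
\eqref{Escale} for any set $S$ of $N$ exponents below $M$.

To pass to higher rank we use an identity of FitzGerald and Horn
\cite{FH}. Given $A\in\bp_N(I_\rho)$, let $\zeta$ be its last column
divided by $\sqrt{a_{NN}}$, or $\zeta=0$ if $a_{NN}=0$. Then
$B=A-\zeta\zeta^*$ is positive semidefinite with zero last row and
column, and
\begin{equation}\label{EFH}
f[A]=f[\zeta\zeta^*]+\int_0^1B\circ f'[\zeta\zeta^*+\lambda B]\,d\lambda,
\end{equation}
where $\circ$ is the entrywise product. The Schur product theorem now
gives the \emph{extension principle} of \cite[Section 3]{BGKP} and
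\cite[Theorem 3.5]{KT}: if $f$ preserves $\bp_N^1(I_\rho)$ and $f'$
preserves $\bp_{N-1}(I_\rho)$, then $f$ preserves $\bp_N(I_\rho)$.

\begin{lemma}\label{Lcontrol}
If $S$ controls $M$, then $K\sum_{n\in S}z^n-z^M$ preserves
$\bp_N(I_\rho)$ for all large $K$. The same is true for $\rho=\infty$ if
\eqref{Econtrol} holds with no bound on the roots.
\end{lemma}

\begin{proof}
The rank-one case, and with it the case $N=1$, follows from
\eqref{Erank1} and \eqref{Escale}. Let $N>1$. The sequence
$(1,0,0,\dots)$ shows that $M\geq1$. If $b$ is $(N-1)$-recurrent, then
$(0,b_0,b_1,\dots)$ is $N$-recurrent, with $0$ as the additional root. So
$\{n-1:n\in S,\ n\geq1\}$ controls $M-1$ in dimension $N-1$. By induction
the derivative of our polynomial preserves $\bp_{N-1}(I_\rho)$ for large
$K$, and the extension principle applies.
\end{proof}

\section{Bounded domains: the curve selection lemma}

The equivalence of an inequality with a condition on arcs is a standard
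feature of the integral closure of an ideal; see \cite{LT}, and \cite{Ga}
for the real case. We give the short argument in the form needed here.

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Clearly (1) implies (2).

(2)$\implies$(3). Let $\sum c_nz^n$ be as in (2), and suppose (3) fails
for $M$ and $a$. Then $a_M$ vanishes at $t=0$ to some finite order $k$,
and each $a_n$ with $n\in P$ vanishes to order at least $k+1$. After
rescaling, we may assume that the roots and initial terms are holomorphic
on a closed disk $|t|\leq t_0$, and that the roots have modulus at most
$\sigma<\sqrt\rho$ there. By \eqref{Egrowth} and the Schwarz lemma,
\[
|a_n(t)|\leq C(n+1)^N\sigma^n|t|^{k+1},\qquad n\in P,\ |t|\leq t_0 .
\]
Hence $\sum c_n|a_n(t)|^2\leq c_M|a_M(t)|^2+O(t^{2k+2})<0$ for small
$t>0$. This contradicts \eqref{Erank1}.

(3)$\implies$(4). Regard the $a_n$ as polynomials in
$\xi=(u_1,\dots,u_N,a_0,\dots,a_{N-1})$. By Hilbert's basis theorem, the
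ideal generated by $\{a_n:n\in P\}$ is generated by $\{a_n:n\in S\}$ for
a finite $S\subset P$. Suppose $S$ does not control $M$. By homogeneity
in the initial terms and compactness, the semialgebraic set
\[
\Bigl\{(\xi,y)\in\F^{2N}\times\R:\ \|\xi\|_\infty\leq1,\ a_M\neq0,\
\sum_{n\in S}|a_n|^2=y|a_M|^2\Bigr\}
\]
has a point with $y=0$ in its closure. The curve selection lemma
\cite[Proposition 8.1.13]{BCR} gives a real analytic arc that starts at
this point and lies in the set for small $t>0$. Along the arc, $a_n$
vanishes to higher order than $a_M$ for all $n\in S$, and hence for all
$n\in P$. This contradicts (3).

(4)$\implies$(1). If $\epsilon_M=-1$, let $f_M$ be the polynomial given
by Lemma~\ref{Lcontrol}. If $n\in P$, let $f_n=z^n$. For sufficiently
small $\delta_n>0$, the sum $\sum_{\epsilon_n\neq0}\delta_nf_n$ is
entire, has the required signs, and preserves $\bp_N(I_\rho)$.
\end{proof}

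\begin{example}\label{Xlater}
Let $N=3$ and $\F=\C$, and write $h_n$ and $e_n$ for the complete and
elementary symmetric polynomials in the roots. We have
$a_n=a_2h_{n-2}+O(|a_0|+|a_1|)$. So a set $S$ containing $0$ and $1$
controls $M$ exactly when $|h_{M-2}|\leq C\max_{n\in S}|h_{n-2}|$ on the
unit polydisk. Modulo $h_1=e_1$,
\[
h_4\equiv e_2^2,\qquad h_5\equiv-2e_2e_3,\qquad h_6\equiv e_3^2-e_2^3 .
\]
Thus $\{0,1,3,6\}$ does not control $7$, although every $3$-recurrent
sequence that vanishes on this set vanishes at $7$. On the other hand,
$\{0,1,3,6,8\}$ does control $7$. So a positive coefficient of higher
degree can be needed, and $\F\{t\}$ cannot be replaced by $\F$ in
Theorem~\ref{Tgen}(3).

Similarly, $\{0,1,p+2,q+2,r+2\}$ controls all large $M$ if and only if
$h_p,h_q,h_r$ have no common zero other than the origin. Which triples
have this property is the subject of a conjecture of Conca, Krattenthaler
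and Watanabe \cite{CKW}. Its relation to zeros of recurrent sequences is
discussed by Fr\"oberg and Shapiro \cite{FS}.
\end{example}

\section{Exact thresholds: counting real zeros}

Let $0=m_0<m_1<\cdots$ be exponents with odd gaps, and let $R\neq0$ be a
real polynomial in the span of the $x^{m_k}$. We count non-zero roots of
$R$ with their usual multiplicity. We give the origin multiplicity $k$ if
the lowest monomial of $R$ is $x^{m_k}$. Let $z_J(R)$ be the resulting
number of zeros in an interval $J$. The first assertion below is a form
of the classical fact that such monomials form a Chebyshev system on
$\R$; see \cite{Pa}.

\begin{lemma}\label{Lzeros}
If $\deg R=m_k$, then $z_\R(R)\leq k$. Moreover, $z_{[-1,1]}$ is upper
semicontinuous on the non-zero polynomials of bounded degree in the span.
\end{lemma}

\begin{proof}
Put $DR=x^{1-m_1}R'$, and count its zeros using the exponents
$(m_j-m_1)_{j\geq1}$, which again start at $0$ and have odd gaps. A zero
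of $R$ of multiplicity $\mu$ is a zero of $DR$ of multiplicity $\mu-1$.
Between consecutive zeros of $R$ the derivative changes sign, and so does
$DR$, since $m_1-1$ is even. Thus $z_J(R)\leq z_J(DR)+1$ if $DR\neq0$.
Iterating, $z_J(R)\leq k$ whenever $D^kR$ has no zero in $J$.

If $\deg R=m_k$, then $D^kR$ is a non-zero constant, which gives the
first claim. If the origin has multiplicity $k$, then $D^kR(0)\neq0$, so
all polynomials near $R$ have at most $k$ zeros in a fixed neighborhood
of the origin. At other points the corresponding statement is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
(1) The condition is necessary by Theorem~\ref{Told}(ii). For
sufficiency write $f(z)=z^{n_0}g(z^d)$, with $d=2$ in the real case. The
constant $\cC_0$ for $g$ and $\rho^d$ equals that for $f$ and $\rho$. Now
apply part (ii) or (iii) of Theorem~\ref{Told} to $g$, and use the Schur
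product theorem.

(2) By rescaling and dividing by $x^{n_0}$, we may assume that $\rho=1$
and $n_0=0$. We count zeros using the exponents $n_0,\dots,n_{N-1},M$,
with $n_{N-1}+1$ inserted if $d_N$ is even. Let $\cL$ be the span of
$x^{n_0},\dots,x^{n_{N-1}}$. By Lemma~\ref{Lzeros}, a non-zero element of
$\cL$ has at most $N-1$ real zeros.

Consequently, Hermite interpolation from $\cL$ is uniquely solvable at
any non-zero real nodes $u_1,\dots,u_N$. In terms of divided differences
the determinant of this problem is $s_\bn(\bu)$, which is therefore
non-zero. Let
\[
R_\bu=x^M+\sum_{j<N}r_jx^{n_j}
\]
be the element of $x^M+\cL$ that vanishes at these nodes. By Cramer's
rule, $r_j=\pm s_{\bn_j}(\bu)/s_\bn(\bu)$. For distinct nodes the matrix
$U=\bu^{\circ\bn}$ is invertible, and
\[
f[\bu\bu^T]=U\bigl(\operatorname{diag}(c_{n_j})+c'rr^T\bigr)U^T .
\]
For $c'<0$, this is positive semidefinite if and only if
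$|c'|\Theta(R_\bu)\leq1$, where $\Theta(R):=\sum_jr_j^2/c_{n_j}$. Now
$\Theta(R_\bu)$ is continuous at $\be_q$, with value $\cC_q$. So it
suffices to show that $\Theta\leq\cC^\pm$ on
\[
\cK:=\{R\in x^M+\cL:\ z_{[-1,1]}(R)\geq N\}.
\]

The set $\cK$ is closed by Lemma~\ref{Lzeros}. It is also bounded, since
otherwise a limit of normalized elements would be a non-zero member of
$\cL$ with $N$ zeros. Let $R$ maximize $\Theta$ on $\cK$; clearly
$R\neq x^M$. We claim that $R$ has no zero in $(-1,1)$.

Suppose $y$ is such a zero, of multiplicity $\mu$. As $R\neq x^M$ and $R$
has at most $N+1$ monomials, $\mu\leq N$. We can therefore choose $N-1$
zeros of $R$ in $[-1,1]$, counted with multiplicity, among which $y$
occurs exactly $\mu-1$ times. Some non-zero $\ell\in\cL$ has these $N-1$
zeros, and then it has no others. So $R/\ell$ vanishes at $y$ and changes
sign there; for $y=0$ this is because $m_\mu-m_{\mu-1}$ is odd. For small
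$\varepsilon>0$, each of $R\pm\varepsilon\ell$ therefore has the $N-1$
chosen zeros and a further zero near $y$. Both lie in $\cK$, which
contradicts the strict convexity of $\Theta$.

Thus $R$ has at least $N$ zeros at $\pm1$. Hence $R=R_{\be_q}$ for some
$q$, and (2) follows.

(3) The case $N\leq3$ follows from (2) and Theorem~\ref{Trank}, whose
proof uses only Section~\ref{Sprelim}. Suppose $M\geq2n_{N-1}-n_0$. By
the Schur product theorem we may again take $\rho=1$ and $n_0=0$. Let
$r_0,\dots,r_{N-1},r_N=1$ be the coefficients of $R_{\be_q}$. Define
polynomials $\pi,\tilde\pi$ of degree at most $N$ by
\[
\pi(n_j)=r_j\prod_{0\leq i\leq N,\ i\neq j}(n_j-n_i),\qquad
\tilde\pi(n_j)=(-1)^{n_j}\pi(n_j),\qquad 0\leq j\leq N .
\]
The zero of $R_{\be_q}$ at $1$ gives $\sum_jr_jn_j^k=0$ for $k<N-q$. This
sum is the divided difference of $x^k\pi(x)$ at $n_0,\dots,n_N$, so
$\deg\pi\leq q$. In the same way, the zero at $-1$ gives
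$\deg\tilde\pi\leq N-q$.

The non-zero polynomial $\pi\tilde\pi$ thus has degree at most $N$, and
$(-1)^j(\pi\tilde\pi)(n_j)\geq0$ for $j<N$. It therefore has at least
$N-1$ roots in $[0,n_{N-1}]$, with the usual multiplicities. (Perturb it
so that the signs alternate strictly, and pass to the limit.) Hence one
of $\pi,\tilde\pi$ has all its roots in this interval. Each such root $y$
satisfies $|n_j-y|\leq n_{N-1}\leq M-y$. So $|\pi(n_j)|\leq|\pi(M)|$, and
\[
|r_j|=\frac{|\pi(n_j)|}{|\pi(M)|}
\prod_{i<N,\ i\neq j}\frac{M-n_i}{|n_j-n_i|}
\leq\frac{V(\bn_j)}{V(\bn)} .
\]
This proves that $\cC^\pm=\cC_0$.

Finally we induct on $N$, as in \cite[Section 8]{KT}. Let
$-1/\cC_0\leq c'<0$. The exponents of $f'$ satisfy our hypotheses in
dimension $N-1$. Deleting $n_0=0$ multiplies $V(\bn_j)/V(\bn)$ by
$n_j/M$, so the condition for $f'$ reads
\[
|c'|\sum_{j=1}^{N-1}\frac{n_j}{M}\,
\frac{V(\bn_j)^2}{V(\bn)^2c_{n_j}}\leq1 .
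\]
This holds, and the extension principle completes the proof.
\end{proof}

\section{Necessary conditions: two or three consecutive gaps}

\begin{proof}[Proof of Theorem~\ref{Tadm}]
If $(\bn,M)$ is admissible, then $\bn$ controls $M$, by
Theorem~\ref{Tsharp}(1),(2) and \eqref{Erank1}. Lemma~\ref{Lcontrol} now
gives (2), which implies (3).

Suppose $(\bn,M)$ is not admissible. We will find $\bu\in\F^N$ with
\begin{equation}\label{Ewitness}
\det\bu^{\circ(n_0,\dots,n_{N-1})}=0\neq\det\bu^{\circ(n_1,\dots,n_N)} .
\end{equation}
Then some power sum $a$ with roots $\bu$ vanishes on $\bn$ and has
$a_M\neq0$. A series as in (3) would satisfy
$\sum c_n|\lambda^na_n|^2\leq c_M|a_M|^2\lambda^{2M}+O(\lambda^{2M+2})<0$
for small $\lambda>0$, contrary to \eqref{Erank1}.

For a window $n_i,\dots,n_{i+k}$ of exponents and $\bw\in\F^k$, put
\[
F(\bw)=\det\bw^{\circ(n_i,\dots,n_{i+k-1})},\qquad
G(\bw)=\det\bw^{\circ(n_{i+1},\dots,n_{i+k})} .
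\]
It suffices to find a window and a point where $F=0\neq G$, and near
which $F$ takes both signs if $\F=\R$. To see this, take
\[
\bu=(\varepsilon^i,\dots,\varepsilon,\ w_1,\dots,w_k,\
\varepsilon^{-1},\dots,\varepsilon^{-(N-i-k)}).
\]
In each determinant in \eqref{Ewitness}, the dominant terms as
$\varepsilon\to0$ assign the lowest $i$ exponents, in order, to the small
coordinates, and the highest $N-i-k$ to the large ones. After division by
powers of $\varepsilon$, the determinants therefore tend to $F$ and $G$
locally uniformly in $\bw$. The zero of $F$ persists, by the intermediate
value theorem or Hurwitz's theorem, and this gives \eqref{Ewitness}. Our
points $\bw$ will have non-zero coordinates, so we may translate each
window to start at $0$.

\emph{The real case.} If an even gap is followed immediately by an odd
gap, take $k=2$ and $\bw=(1,-1)$. Otherwise all odd gaps precede all even
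gaps. Since $(\bn,M)$ is not admissible, some gap is odd and one of
$d_1,\dots,d_{N-1}$ is even. So some three consecutive gaps are odd,
even, even, and the corresponding window is $0<m_1<m_2<m_3$ with all
$m_j$ odd. Here
\[
F(1,2,x)=\alpha+\beta x^{m_1}+\gamma x^{m_2},\qquad\alpha,\gamma>0,
\]
which changes sign at some $x_0<0$. It vanishes at $1$ and $2$, so it
equals $2\alpha$ at $-1$ and $-2$. Thus $|x_0|\neq1,2$. A generalized
Vandermonde determinant with distinct positive nodes is non-zero, so
$G(1,2,x_0)=-G(1,2,|x_0|)\neq0$.

\emph{The complex case.} If $d_j\nmid d_{j+1}$ for some $j$, take $k=2$
and $\bw=(1,e^{2\pi i/d_j})$. Otherwise each gap divides the next, and
$d_j\neq d_{j+1}$ for some $j\leq N-2$. Take the window with gaps
$d_j,d_{j+1},d_{j+2}$. Using the $d_j$th powers of the coordinates as new
variables, we may assume that it is $0,1,1+d,1+md$ with $d,m\geq2$. For
small $\tau\neq0$, let $w_1,w_2,w_3$ be the solutions of
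$w^{d+1}-w=\tau$ near $0$, $1$ and $e^{2\pi i/d}$. Then $F(\bw)=0$. The
numbers $y_l=w_l^d=1+\tau/w_l$ are distinct, and
\[
G(\bw)=w_1w_2w_3\,V(y_1,y_2,y_3)\,h_{m-2}(y_1,y_2,y_3).
\]
The last factor tends to $h_{m-2}(0,1,1)=m-1$ as $\tau\to0$. Hence
$G(\bw)\neq0$ for small $\tau$.
\end{proof}

\section{The case of unbounded domains}

In this section and the next we consider sequences of power sums. We
suppress the index of the sequence, and pass to subsequences without
comment.

\begin{lemma}\label{Lsplit}
Let $S_-,S_+$ be sets of $N$ exponents with $\max S_-<\min S_+$. Consider
a sequence of power sums $a=a^\flat+a^\sharp$ with at most $N$ roots,
where the roots of $a^\flat$ stay bounded and those of $a^\sharp$ tend to
infinity. Assume that $S_-$ and $S_+$ are free, or that all roots are
positive. If $a\to0$ on $S_-\cup S_+$, then
\[
a^\flat_n\to0\ \text{ if $n\in S_-$ or $n>\max S_-$},\qquad
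a^\sharp_n\to0\ \text{ if $n<\min S_+$}.
\]
\end{lemma}

\begin{proof}
Put $X=\max_{S_-}|a^\flat|$ and $Y=\max_{S_+}|a^\sharp|$. By
\eqref{Escale}, $a^\flat_n=O(X)$ for each $n>\max S_-$. Reversing the
index inverts the roots, so \eqref{Escale} also gives $a^\sharp_n=o(Y)$
for each $n<\min S_+$. Hence $X\leq o(1)+o(Y)$ and $Y\leq o(1)+O(X)$,
which forces $X,Y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tunb}]
If \eqref{Econtrol} fails for $S$ and $M$, then there is a sequence of
power sums with non-zero roots such that $a_M=1$ and $a\to0$ on $S$. We
may split it as $a^\flat+a^\sharp$, as in Lemma~\ref{Lsplit}. If $S$
contains a free tuple on each side of $M$, the lemma gives $a_M\to0$,
which is absurd. This proves the last assertion.

The implications (4)$\implies$(1)$\implies$(2) are proved as before. For
finite $P$, (2) implies (4) directly by \eqref{Erank1}. So let $\F=\R$,
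let $P$ be infinite, and let $f=\sum c_nx^n$ be as in (2), with $c_M<0$.

Call a parity $p\in\{0,1\}$ \emph{rich} if it occurs infinitely often in
$P$. Choose $L>M$ such that every element of $P$ above $L$ has rich
parity. Let $S$ consist of $P\cap[0,L]$ together with the next $2N$
elements of $P$ of each rich parity. Suppose \eqref{Econtrol} fails, and
take $a=a^\flat+a^\sharp$ as above. Replacing $a_n$ by $(-1)^{n-M}a_n$ if
necessary, we may assume that at most half of the roots of $a^\sharp$ are
negative.

For a rich parity $p$, form $a^{\flat,p}$ and $a^{\sharp,p}$ by replacing
each $u_i^n$ with $(\operatorname{sgn}u_i)^p|u_i|^n$. These sums have
positive roots, and agree with $a^\flat$ and $a^\sharp$ at exponents of
parity $p$. Apply Lemma~\ref{Lsplit} to the $2N$ chosen exponents of that
parity. Using \eqref{Egrowth} and the fact that $f$ is entire, we obtain
\[
a^{\sharp,p}\to0\ \text{ on }[0,L],\qquad
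\sum_{n\in P,\ n>L}c_n|a^\flat_n|^2\to0 .
\]

If both parities are rich, put $b=a^\flat$. If only $p$ is rich, put
$b=a^\flat+(a^\sharp-a^{\sharp,p})$. The bracket vanishes at exponents of
parity $p$, and its roots are $\pm u_i$ for the negative roots $u_i$ of
$a^\sharp$. In either case $b$ is $N$-recurrent, $b-a\to0$ on $[0,L]$,
and $b=a^\flat$ on $P\cap(L,\infty)$. Therefore
$\sum c_n|b_n|^2\leq c_M+o(1)$, which contradicts \eqref{Erank1}.
\end{proof}

\section{Application: real matrices of size three}

\begin{proof}[Proof of Theorem~\ref{Tthree}]
A word with none of the six subsequences has at most two runs and at most
two letters $e$. One checks that it has length at most three, or else is
of the form $o^j$ or $eo^j$. Those of length at most three are ruled out
by Theorems~\ref{Told}(i) and~\ref{Tadm}. For $o^j$, the sequence
$b_n=t^n(1+(-1)^{n-M})$ violates Theorem~\ref{Tgen}(3). For $eo^j$, with
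$n_0=\min P$, so does the $3$-recurrent sequence
\[
t^{(M+1)n_0}b_n-2t^{n_0+(M+1)n}.
\]

Conversely, we show that each of the six words gives a set $S$ that
controls $M$. The first three are admissible. For the others write
$S=\{k_0<k_1<k_2<k_3\}$. Power sums whose roots all have the same sign
are covered by Theorem~\ref{Told}(ii), and we are free to change the sign
of all the roots.

\emph{The word $oooe$.} We may assume that $u_1,u_2>0>u_3$. The sum
\[
\tilde a_n=v_1u_1^n+v_2u_2^n+(-1)^{k_0}v_3|u_3|^n
\]
has positive roots and agrees with $a$ at $k_0,k_1,k_2$. So
$\tilde a_{k_3}$ and $\tilde a_M$ are $O(\max_S|a|)$. Also
$|a_M-\tilde a_M|\leq2|v_3||u_3|^{k_3}=|a_{k_3}-\tilde a_{k_3}|$, and
\eqref{Econtrol} follows.

\emph{The words $eeoo$ and $ooee$.} Here $(k_1,k_2)$ is free in dimension
two, so it controls every larger exponent for $2$-recurrent sequences.
Suppose that $a_M=1$ and $a\to0$ on $S$ along a sequence of power sums
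with roots in $[-1,1]$. Replacing $a_n$ by $\lambda^{n-M}a_n$ with
$\lambda\geq1$, we may assume that the largest root has modulus $1$. We
may also assume that the roots converge. Write $a=a^\flat+a^\sharp$,
where $a^\sharp$ comes from the $r\geq1$ roots with non-zero limits.

The quantity $\max_{j<r}|a^\sharp_j|$ stays away from $0$, since
otherwise the $2$-recurrent sequence $a^\flat$ would violate control by
$(k_1,k_2)$. After dividing by this quantity, $a^\sharp$ tends to an
$r$-recurrent sequence $b\neq0$ with non-zero roots, and $a^\flat\to-b$
on $S$. The roots of $a^\flat$ tend to $0$.

If $r=1$, then \eqref{Escale} gives $a^\flat_{k_3}\to0$, so $b_{k_3}=0$
and $b=0$. If $r=2$, then $a^\flat$ has one root and is bounded at $k_0$,
so $b_{k_1}=b_{k_2}=0$. Then $b$ vanishes at all larger exponents, and
again $b=0$.

If $r=3$, then $b$ vanishes on $S$. Recall that a non-zero real
exponential polynomial with $r$ real frequencies, counted with
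multiplicity, has at most $r-1$ real zeros. So the roots of $b$ have
mixed signs, and we may write $b_n=y^n(g(n)+(-1)^n\beta)$, where $y>0$
and $g$ has two frequencies. Then
\[
g(k_0)=g(k_1)=-g(k_2)=-g(k_3)=\pm\beta .
\]
By Rolle's theorem $g'$ has two zeros, so $g$ is constant. Hence $g=0$
and $\beta=0$. In every case $b=0$, a contradiction.
\end{proof}

\section{Rank-one tests on two-sided domains}

We prove Theorem~\ref{Trank}, taking $\rho=1$.

\subsection{Dimension at most three}

The case $N=1$ is trivial. Let $N=3$, and let $f=\sum c_nx^n$ preserve
$\bp_3^1(I_1)$. The first step is the descent argument of \cite{BG}.
Apply \eqref{Erank1} to $a_n=n(\alpha+\beta(n-1))x^{n/2}$, integrate from
$0$ against $dx/x$, and divide by $x$. For $G(s)=f'(e^s)$ this gives
\[
\alpha^2G+2\alpha\beta G'+\beta^2G''\geq0,\qquad\alpha,\beta\in\R,\ s<0 .
\]
So $G$ is non-negative and log-convex. Being bounded at $-\infty$, it is
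non-decreasing. Hence $f'$ preserves $\bp_2((0,1))$. (For $N=2$ the
choice $\beta=0$ gives $f'\geq0$ on $[0,1)$, and the extension principle
finishes the proof.)

It follows that $g=f-f(0)$ is convex, non-decreasing and superadditive on
$[0,1)$. Changing the term of index $0$ of a $2$-recurrent sequence to
zero makes it $3$-recurrent, with the additional root $0$. So $g$
preserves $\bp_2^1(I_1)$, that is, $g(\pm\sqrt{xy})^2\leq g(x)g(y)$ for
$x,y\in[0,1)$.

Let $A\in\bp_3(I_1)$. If some off-diagonal entry is non-negative, permute
the indices so that $a_{12}\geq0$. Write $A=\zeta\zeta^T+B$ as in
\eqref{EFH}, and put $p=\zeta_1\zeta_2$ and $q=a_{12}$. If all
off-diagonal entries are negative, then $p>0>q$. So in all cases either
$p,q>0$ or $pq\leq0$.

If $p,q>0$, the integrand in \eqref{EFH} is positive semidefinite,
because $f'$ preserves $\bp_2((0,1))$. If $pq\leq0$, then
$|p|+|q|=|b_{12}|\leq\sqrt{b_{11}b_{22}}$, and
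\[
|g(q)-g(p)|\leq g(|p|)+g(|q|)\leq g\bigl(\sqrt{b_{11}b_{22}}\bigr)
\leq\sqrt{g(b_{11})g(b_{22})} .
\]
Also $g(b_{ii})\leq g(a_{ii})-g(\zeta_i^2)$. In both cases
$f[A]-f[\zeta\zeta^T]$ is positive semidefinite, and hence so is $f[A]$.

\subsection{A counterexample in every dimension $N\geq4$}

Put $m=N-2\geq2$. We start with a polynomial with non-negative
coefficients, and add a narrow bump on the negative axis, of which only
the $m$th derivative matters. We then show that rank-one matrices
tolerate a larger bump than matrices of rank two.

For a smooth function $F$ and a finitely supported distribution
$\Lambda$, write
\[
Q_F(\Lambda)=\Lambda_x\Lambda_yF(xy),\qquad\cE F(x)=xF'(x).
\]

\emph{Step 1: the unperturbed polynomial.} Let $\delta>0$ be small, and
put $w_0=\delta^{-1}$ and $w_j=\delta^j$ for $1\leq j\leq m$. For a large
integer $L$, let
\[
f_0(x)=\frac12\sum_{j=0}^mw_j\bigl(x^{jL}+x^{jL+1}\bigr)
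+\frac1L\sum_{n<N}x^n .
\]
A functional of \emph{type $(k,l)$} is one of the form
\[
\Lambda\phi=p(\partial_s)\,\phi(e^{s/L})
+q(\partial_{s'})\,\phi(-e^{s'/L}),\qquad s,s'\leq0,\quad s+s'=-1,
\]
where $p,q$ are real polynomials of degrees at most $k,l$. Let
$\omega(\Lambda)$ be twice the product of the coefficient of degree $k$
in $p$ and the coefficient of degree $l$ in $q$. We have
$\Lambda(x^n)=p(n/L)e^{sn/L}+(-1)^nq(n/L)e^{s'n/L}$. So as $L\to\infty$,
\begin{align*}
Q_{f_0}(\Lambda)&\to\sum_{j=0}^mw_j
\bigl(e^{2js}p(j)^2+e^{2js'}q(j)^2\bigr),\\
L^{-1}Q_{\cE f_0}(\Lambda)&\to\sum_{j=1}^mjw_j
\bigl(e^{2js}p(j)^2+e^{2js'}q(j)^2\bigr),
\end{align*}
as quadratic forms in $(p,q)$, uniformly in $s$.

In the next estimates, implied constants depend only on $N$. Over monic
$p$ of degree $k\leq m$, the minimum of $\sum w_je^{2js}p(j)^2$ is
comparable to $w_k$. Indeed, $p$ can vanish at $0,\dots,k-1$, but cannot
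be small at all of $0,\dots,k$. For $k<m$, the minimum of
$\sum jw_je^{2js}p(j)^2$ is $O(w_{k+1})$, since $p$ can vanish at
$1,\dots,k$. Hence, if $k+l=m$ and $L$ is large in terms of $\delta$,
then for every $s$ and either prescribed value $\omega=\pm1$:
\begin{itemize}
\item the minimum of $Q_{f_0}$ on type $(k,l)$ is comparable to
$\delta^{(m-1)/2}$ if $kl=0$, and to $\delta^{m/2}$ if $k,l\geq1$;
\item if $k,l\geq1$, the minimum of $L^{-1}Q_{\cE f_0}$ on type $(k-1,l)$
is $O(\delta^{(m+1)/2})$.
\end{itemize}

Fix $\delta$ small, and then $L$ large. Let $\kappa>0$ be the minimum of
$Q_{f_0}(\Lambda)$ over all $s$, all types with $k+l=m$, and all
$\Lambda$ with $|\omega(\Lambda)|=1$. Let $\Lambda^*$ attain it, and put
$\varsigma=\omega(\Lambda^*)=\pm1$. Since $m\geq2$, the first estimate
shows that the type of $\Lambda^*$ has $k,l\geq1$. Denote its nodes by
$x_+>0>x_-$. By the symmetry $x\mapsto-x$ we may assume that $|x_-|<1$.
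By the second estimate, there is a functional $\Lambda^\dagger$ of type
$(k-1,l)$, with the same nodes, such that
\begin{equation}\label{Edagger}
\omega(\Lambda^\dagger)=\varsigma,\qquad
Q_{\cE f_0}(\Lambda^\dagger)<L\kappa .
\end{equation}

\emph{Step 2: the bump.} Choose $\psi\in C_c^\infty(\R)$ with
$|\psi^{(m)}|\leq1$ and $\psi(z)=-\varsigma z^m/m!$ near $0$. (Take for
$\psi^{(m)}$ a narrow bump, and cancel its first $m$ moments on each
half-line by small functions supported in $\pm[1,2]$.) For $\eta>0$
define
\[
h_\eta\bigl(-e^{(z-1)/L}\bigr)=\eta^m\psi(z/\eta),\qquad
h_\eta=0\ \text{ on }[0,\infty).
\]
As $\eta\to0$, the support of $h_\eta$ shrinks to the point
$x_+x_-=-e^{-1/L}$, and $h_\eta\to0$ in $C^{m-1}$. The germ of $h_\eta$
at that point does not depend on $\eta$. Since $\cE=L\partial_z$, we have
\begin{equation}\label{Ebump}
Q_{h_\eta}(\Lambda^*)=-1,\qquad Q_{\cE h_\eta}(\Lambda^\dagger)=-L .
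\end{equation}
Put $F_{t,\eta}=f_0+th_\eta$.

\emph{Step 3: failure in rank two.} The polynomials defining $\Lambda^*$
have degrees exactly $k$ and $l$. By the Leibniz rule, there is therefore
a smooth function $\theta$ with
$\Lambda^*(\theta\phi)=\Lambda^\dagger\phi$ for all $\phi$, and with
$\theta(x_+)=0$. Define
\[
K_\varepsilon(x,y)=xy\bigl(1+\varepsilon\theta(x)\theta(y)\bigr),\qquad
\Phi(\varepsilon,t)=\Lambda^*_x\Lambda^*_y\,
F_{t,\eta}\bigl(K_\varepsilon(x,y)\bigr),\qquad\varepsilon\geq0 .
\]
As $K_\varepsilon(x_+,x_-)=x_+x_-$, the function $\Phi$ does not depend
on $\eta$. By \eqref{Edagger} and \eqref{Ebump},
\[
\Phi(0,\kappa)=0,\qquad
\partial_\varepsilon\Phi(0,\kappa)
=Q_{\cE f_0}(\Lambda^\dagger)-L\kappa<0 .
\]
So we can fix $\varepsilon>0$, and then $0<t<\kappa$, such that
$\Phi(\varepsilon,t)<0$ and $K_\varepsilon(x_-,x_-)<1$.

For any given $\eta$, replace the derivatives in $\Lambda^*$ by divided
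differences at $k+1$ points just below $x_+$ and $l+1$ points near $x_-$.
These $N$ points $x_i$ satisfy $K_\varepsilon(x_i,x_i)<1$, even when
$x_+=1$, because $\theta(x_+)=0$. So $A=(K_\varepsilon(x_i,x_j))$ lies in
$\bp_N(I_1)$ and has rank at most two. If the points are close enough to
$x_\pm$, then $F_{t,\eta}[A]$ is not positive semidefinite.

\emph{Step 4: positivity in rank one.} Consider the compact family of
combinations of divided differences
\begin{equation}\label{Efamily}
\Lambda=\sum_{i=1}^N\gamma_i[u_1,\dots,u_i],\qquad
\bu\in[-1,1]^N,\quad\|\gamma\|=1 .
\end{equation}
Up to scaling, it contains every non-zero signed measure on $N$ points of
$[-1,1]$. No member annihilates all of $1,x,\dots,x^{N-1}$, so
$Q_{f_0}>0$ on the family. We claim that $Q_{F_{t,\eta}}>0$ on it for
small $\eta$.

If not, there are $\eta\to0$ and members $\Lambda\to\Lambda^\infty$, with
$(\bu,\gamma)$ convergent, such that $Q_{F_{t,\eta}}(\Lambda)\leq0$.
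Group the nodes according to their limits. Fixed cutoff functions split
$\Lambda$ into one piece for each group. Each piece is a combination,
with convergent coefficients, of divided differences within its group.
For small $\eta$, a pair of groups contributes to $Q_{h_\eta}(\Lambda)$
only if the product of their limits is $-e^{-1/L}$. If the two groups
have sizes $k'+1$ and $l'+1$, their contribution is
$O(\|h_\eta\|_{C^{k'+l'}})$, which tends to $0$ unless $k'+l'=m$.

In that remaining case the two groups contain all $N$ nodes, and
$\Lambda^\infty$ has type $(k',l')$. Write the divided differences in the
variables $s,s'$. Only the term of highest order survives, and the mean
value theorem with $|\psi^{(m)}|\leq1$ gives
\[
\limsup|Q_{h_\eta}(\Lambda)|\leq|\omega(\Lambda^\infty)|
\leq Q_{f_0}(\Lambda^\infty)/\kappa .
\]
So in all cases
$\liminf Q_{F_{t,\eta}}(\Lambda)\geq(1-t/\kappa)Q_{f_0}(\Lambda^\infty)>0$.
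This contradiction proves the claim.

Fix such an $\eta$, and the matrix $A$ from Step 3. Let $f$ be a
polynomial sufficiently close to $F_{t,\eta}$ in $C^{2N-2}([-1,1])$. Then
$Q_f>0$ on the family \eqref{Efamily}, so $f$ preserves $\bp_N^1(I_1)$,
while $f[A]$ is not positive semidefinite. Finally,
$f,f',\dots,f^{(N-1)}>0$ on $[0,1]$, because the same is true of $f_0$.
This completes the proof of Theorem~\ref{Trank}. \qed

\end{document}
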